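\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\title{The truncation threshold for Katona's intersection theorem using chains of maximum entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
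Katona determined the largest $t$-intersecting family of subsets of $[n]$. Ahlswede, Bey, Engel and Khachatrian asked for which $k$ his family remains optimal when only sets of size at most $k$ are allowed. We show that, for fixed $t \ge 2$, the threshold is $n/2+\frac12\sqrt{n(\ln n-2\ln\ln n)}+O(\sqrt{n/\ln n})$. We also locate the threshold, up to absolute constants, when $t$ is an arbitrary function of $n$. The main tool is an entropy estimate for chains passing through a convex family.
\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,2,\dots,n\}$ and $2^{[n]}$ for the collection of its subsets. For a family $\A$, let $\A^{\le k}$ consist of the members of $\A$ with at most $k$ elements. We call $\A$ \emph{$t$-intersecting} if $\abs{A\cap B}\ge t$ for all $A,B\in\A$, including $A=B$, and \emph{intersecting} if this holds with $t=1$. The standard examples are the families
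\[
\F_r=\{A\subseteq[n] : \abs{A\cap[t+2r]}\ge t+r\},\qquad 0\le r\le \floor{(n-t)/2}.
\]
The last of them, $\K=\F_{\floor{(n-t)/2}}$, is the \emph{Katona family}. When $n+t$ is even, it consists of all sets of size at least $(n+t)/2$. Its name comes from a classical theorem of Katona \cite{katona}:

\begin{theorem}
\label{katona}
If $\A\subseteq 2^{[n]}$ is $t$-intersecting, then $\abs{\A}\le\abs{\K}$.
\end{theorem}

For families whose members all have size $k$, the problem goes back to Erd\H{o}s, Ko and Rado \cite{ekr} and was solved by Ahlswede and Khachatrian \cite{ak97}. Ahlswede, Bey, Engel and Khachatrian \cite{abek} then studied the function $M(n,k,t)$, the largest size of a $t$-intersecting family of subsets of $[n]$ of size \emph{at most} $k$. For $t=1$ they showed that $\F_0^{\le k}$ is always optimal. For $2k<n+t$ they conjectured that some $\F_r^{\le k}$ is optimal, and this was recently proved by Gu and Wu \cite{guwu}.

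We are concerned with larger values of $k$. Problem 6 of \cite{abek} asks when the truncated Katona family $\K^{\le k}$ is optimal. Following Gu and Wu, who list this problem as open, we let $k_*(n,t)$ be the least $k\in\{t,\dots,n\}$ with $M(n,k,t)=\abs{\K^{\le k}}$. It exists by Theorem \ref{katona}. The bounds recorded in \cite{guwu} are those of \cite[Theorems 7 and 8]{abek}: for fixed $t\ge2$, fixed $\gamma>0$ and large $n$,
\[
\frac{n+t}{2}+\gamma\sqrt n<k_*(n,t)\le\ceil{\frac{n+t}{2}+\sqrt{n\log n}}.
\]
These leave even the order of magnitude of $k_*(n,t)-(n+t)/2$ undetermined.

Our main result treats all $n$ and $t\ge 2$ at once. Throughout the paper we set
\[
d=k+1-\frac{n+t}{2},\qquad x=\frac{d}{\sqrt n},\qquad \Phi(x)=x(1+x)e^{2x^2}.
\]
If $d\le0$, then $\K^{\le k}$ is empty and hence not optimal. Otherwise $d\ge 1/2$.

\begin{theorem}
\label{main}
There is an absolute constant $c>0$ such that the following hold whenever $2\le t\le k\le n$ and $d>0$.
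\begin{itemize}
\item[(i)] If $\Phi(x)\ge 2500\sqrt n/t$, then $M(n,k,t)=\abs{\K^{\le k}}$.
\item[(ii)] If $\Phi(x)\le c\sqrt n/t$, then $M(n,k,t)>\abs{\K^{\le k}}$.
\end{itemize}
\end{theorem}

Inverting $\Phi$ gives the threshold:

\begin{corollary}
\label{threshold}
Let $2\le t\le n$. If $n\ge 3t^2$ and $L=\ln(n/t^2)$, then
\[
k_*(n,t)=\frac{n+t}{2}+\frac12\sqrt{n(L-2\ln L)}+O\bigl(\sqrt{n/L}\bigr).
\]
If $n<3t^2$, then $k_*(n,t)+1-(n+t)/2=\Theta(n/t)$. The implied constants are absolute.
\end{corollary}

For fixed $t$, this improves both earlier bounds and gives the first two terms of $k_*(n,t)-(n+t)/2$. It gives the asymptotic value of this difference whenever $t=o(\sqrt n)$. The constants in the two parts of Theorem \ref{main} do not match, so we do not obtain the exact value of $k_*(n,t)$, and for $t$ of order at least $\sqrt n$ we obtain only the order of the difference.

For part (i), we use the pushing--pulling method of Ahlswede and Khachatrian \cite{ak99} to reduce the problem to one about convex families. A family $\W$ is \emph{convex} if $A\subseteq X\subseteq B$ and $A,B\in\W$ imply $X\in\W$. The following theorem is the main new step.

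\begin{theorem}
\label{convex}
Let $m\ge1$ and $\delta\ge1$, with $m/2-\delta$ an integer. Let $\W\subseteq 2^{[m]}$ be convex and closed under complementation, and let $\Sm=\W^{\le m/2-\delta}$. Then there is an intersecting family $\J\subseteq\Sm$ with
\[
\abs{\Sm}-2\abs{\J}\le \frac{41\,e^{-2\delta^2/(m+1)}}{\min\{\delta,\sqrt m\}}\abs{\W}.
\]
\end{theorem}

If $\W=2^{[m]}$, then by the Erd\H{o}s--Ko--Rado theorem the least possible value of the left side is $\binom{m-1}{m/2-\delta}$. The bound therefore has the correct order when, for example, $m$ is large and $\sqrt m\le\delta\le m^{2/3}$.

To prove Theorem \ref{convex}, we show that many sets lie between two families which are matched by inclusion. Related statements include the theorem of Lehman and Ron \cite{lehmanron} on disjoint chains joining two matched uniform families, and the Brunn--Minkowski inequality of Ollivier and Villani \cite{ov} for midpoints in the cube. We need an estimate for families occupying many levels which loses only a constant factor. We obtain it from a random chain of maximum entropy. Such chains are discrete Schr\"odinger bridges, and the concavity of entropy along these is a known principle (see Samson \cite{samson}). The local inequality we use is a form of one in the entropy proof of the Kruskal--Katona theorem by Chao and Yu \cite{chaoyu}. We prove everything that we need from these sources.

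In Section \ref{sec:convex} we introduce the random chain and prove Theorem \ref{convex}. In Section \ref{sec:upper} we deduce part (i) of Theorem \ref{main}. Section \ref{sec:lower} contains the proofs of part (ii) and of Corollary \ref{threshold}.

\section{Convex families and chains of maximum entropy}
\label{sec:convex}

Let $m$ and $\delta$ be as in Theorem \ref{convex}, and put $b=\min\{\delta,\sqrt m\}$, so that $b\ge 1$. We write $\overline W$ for the complement of $W$ in $[m]$, and $H$ for Shannon entropy with natural logarithms. Most of the work in this section goes into the following lemma:

\begin{lemma}
\label{between}
Let $\T$ be a nonempty family of subsets of $[m]$ of size at most $m/2-\delta$, and let $m/2-\xi$ be their average size. Suppose that $\T$ has a permutation $\sigma$ with $W\cap\sigma(W)=\varnothing$ for all $W\in\T$. Let $\C$ be the family of all $X$ such that $W\subseteq X\subseteq\overline{W'}$ for some $W,W'\in\T$. Then
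\[
\abs{\C}\ge\frac{b\,e^{2\xi^2/(m+1)}}{e^3(\xi-\delta+1)}\abs{\T}.
\]
\end{lemma}

Fix $\T$ as in the lemma. A \emph{marked chain} is a maximal chain $X_0\subset X_1\subset\dots\subset X_m$ in $2^{[m]}$ together with indices $I$ and $J$ such that $X_I\in\T$ and $\overline{X_J}\in\T$. Note that $J-I\ge2\delta$. We denote the element of $X_r\setminus X_{r-1}$ by $a_r$.

Call a probability distribution on marked chains \emph{admissible} if each of $X_I$ and $\overline{X_J}$ is uniform on $\T$. Such distributions exist: choose $W\in\T$ uniformly and take a chain through $W$ and $\overline{\sigma(W)}$. They form a compact set, so we may fix an admissible distribution of maximum entropy. Maximality forces two properties.

\begin{lemma}
\label{markov}
The random marked chain satisfies the following.
\begin{itemize}
\item[(a)] Given $X_r$ and the event $I\le r\le J$, the lower part $(I,X_0,\dots,X_r)$ and the upper part $(J,X_r,\dots,X_m)$ are independent.
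\item[(b)] Given $(I,J)=(i,j)$ with $i<r<j$, the distribution is invariant under interchanging $a_r$ and $a_{r+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
On each event $\{I\le r\le J,\ X_r=X\}$, replace the joint distribution of the two parts by the product of their distributions. The result is supported on marked chains in the same event. It is admissible, because $X_I$ is determined by the lower part and $X_J$ by the upper part. The entropy strictly increases unless the parts were already independent. This proves (a).

For (b), on the event $(I,J)=(i,j)$, interchange $a_r$ and $a_{r+1}$ with probability $1/2$. Only $X_r$ is affected, so the distribution stays admissible. Since entropy is strictly concave, it increases unless the distribution was already invariant.
\end{proof}

\begin{lemma}
\label{concave}
Suppose that $(I,J)=(i,j)$ has positive probability, and let $h_r$ be the entropy of $X_r$ conditional on this event. Then, for $i\le r\le j$,
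\[
h_r\ge\frac{j-r}{j-i}\,h_i+\frac{r-i}{j-i}\,h_j+\frac{2(r-i)(j-r)}{m+1}.
\]
\end{lemma}

\begin{proof}
We condition on $(I,J)=(i,j)$ throughout. This imposes one condition on each part in Lemma \ref{markov}(a), so the parts remain independent given $X_r$, for $i\le r\le j$. Put $u_r=H(a_{r+1}\mid X_r)$ and $v_r=H(a_r\mid X_r)$. Computing $H(X_r,X_{r+1})$ in two ways gives
\begin{equation}
\label{step}
h_{r+1}-h_r=u_r-v_{r+1}.
\end{equation}

Let $i<r<j$ and $N=m-r+1$. Using an independent coin, let $Y=a_r$ with probability $1/N$, and let $Y=a_{r+1}$ otherwise. The coin has entropy $\ln N-(1-1/N)\ln(N-1)$. By Lemma \ref{markov}(b), $Y$ and $a_r$ have the same distribution given $X_{r-1}$. Since $a_{r+1}\ne a_r$, the pair $(a_r,Y)$ determines the coin. Moreover, $H(a_{r+1}\mid X_{r-1},a_r)=u_r$ by the independence of the two parts. Hence
\[
u_{r-1}=H(Y\mid X_{r-1})\ge H(Y\mid X_{r-1},a_r)=\ln N+\Bigl(1-\frac1N\Bigr)\bigl(u_r-\ln(N-1)\bigr).
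\]
There are only $N-1$ elements outside $X_r$, so $u_r-\ln(N-1)\le0$. It follows that
\[
u_{r-1}-u_r\ge\ln\frac{m-r+1}{m-r}.
\]
The same argument, reading the chain downwards from $X_{r+1}$ and taking $N=r+1$, gives
\[
v_{r+1}-v_r\ge\ln\frac{r+1}{r}.
\]
Now \eqref{step} and the inequality $\ln(1+1/z)\ge 2/(2z+1)$ for $z>0$ yield
\[
h_{r+1}-2h_r+h_{r-1}\le-\frac{2}{2(m-r)+1}-\frac{2}{2r+1}\le-\frac{4}{m+1}.
\]
Thus the sequence $h_r+2r^2/(m+1)$ is concave for $i\le r\le j$, which implies the claim.
\end{proof}

We apply this estimate at a random level near the midpoint of the two marks.

\begin{proof}[Proof of Lemma \ref{between}]
Given the marked chain, choose $R$ uniformly from the integers within distance $b$ of $(I+J)/2$. There are at least $\floor{2b}\ge b$ of them. They are placed symmetrically about $(I+J)/2$, and they lie between $I$ and $J$ because $b\le\delta$. Therefore $Z=X_R$ belongs to $\C$, and $\ln\abs{\C}\ge H(Z)$.

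The mean of $(J-I)/2$ is $\xi$, and $(R-I)(J-R)\ge (J-I)^2/4-b^2$. Hence the mean of $(R-I)(J-R)$ is at least $\xi^2-m$. Also, $Z$ determines $R$, and $R$ is independent of the chain given $(I,J)$. Averaging Lemma \ref{concave}, we obtain
\begin{equation}
\label{conditional}
H(Z\mid I,J)\ge\ln b+\frac{H(X_I\mid I,J)+H(X_J\mid I,J)}{2}+\frac{2\xi^2}{m+1}-2.
\end{equation}

Next, we claim that $X_I$ and $J$ are independent given $(I,Z)$. Fix $i$ and a set $X$ of size $r$, and let $G$ be the event $\{I\le r\le J,\ X_r=X\}$. By Lemma \ref{markov}(a), the probability that $I=i$, $Z=X$, $X_I=W$ and $J=j$ equals
\[
\Pr(G)\,\Pr(I=i,\,X_I=W\mid G)\,\Pr(J=j\mid G)\,\Pr(R=r\mid I=i,\,J=j).
\]
This is a function of $W$ multiplied by a function of $j$, which proves the claim. Consequently $H(J\mid I,X_I)\ge H(J\mid I,X_I,Z)=H(J\mid I,Z)$, and so
\begin{align*}
H(X_I\mid I)-H(X_I\mid I,J)&=H(J\mid I)-H(J\mid I,X_I)\\
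&\le H(J\mid I)-H(J\mid I,Z)\\
&=H(Z\mid I)-H(Z\mid I,J)\\
&\le H(Z)-H(Z\mid I,J).
\end{align*}
The same argument gives the same upper bound for $H(X_J\mid J)-H(X_J\mid I,J)$. Combining the average of these two inequalities with \eqref{conditional}, we find that
\[
H(Z)\ge\ln b+\frac{H(X_I\mid I)+H(X_J\mid J)}{2}+\frac{2\xi^2}{m+1}-2.
\]

By admissibility, $H(X_I\mid I)=H(X_J\mid J)=\ln\abs{\T}-H(I)$. Finally, $m/2-\delta-I$ is a nonnegative integer with mean $\xi-\delta$. Among such variables the geometric distribution has the largest entropy, so $H(I)\le1+\ln(\xi-\delta+1)$. The lemma follows.
\end{proof}

To deduce Theorem \ref{convex}, we remove a part of $\Sm$ so that the rest has the permutation required in Lemma \ref{between}. This is a standard reduction for independent sets in graphs (compare Nemhauser and Trotter \cite{nt}).

\begin{proof}[Proof of Theorem \ref{convex}]
For $\B\subseteq\Sm$, let $\Gamma(\B)$ consist of the members of $\Sm$ which are disjoint from some member of $\B$. Choose an intersecting family $\B\subseteq\Sm$ maximizing $\abs{\B}-\abs{\Gamma(\B)}$. We allow $\B$ to be empty, so the maximum is nonnegative. The families $\B$ and $\Gamma(\B)$ are disjoint. Put $\T=\Sm\setminus(\B\cup\Gamma(\B))$. If $\T$ is empty, then we may take $\J=\B$, so assume that it is not.

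Suppose that $\abs{\Gamma(\D)\cap\T}<\abs{\D}$ for some $\D\subseteq\T$. The family $\D_0=\D\setminus\Gamma(\D)$ is intersecting, and $\Gamma(\D_0)\subseteq\Gamma(\D)\setminus\D$. Hence
\[
\abs{\D_0}-\abs{\Gamma(\D_0)\cap\T}\ge\abs{\D}-\abs{\Gamma(\D)\cap\T}>0,
\]
and the intersecting family $\B\cup\D_0$ contradicts the choice of $\B$. By Hall's theorem, $\T$ therefore has a permutation sending each set to a set disjoint from it. Let $\xi$ and $\C$ be as in Lemma \ref{between}. Our assumptions on $\W$ give $\C\subseteq\W$.

For every $y\in[m]$, the family $\B\cup\{W\in\T : y\in W\}$ is intersecting. Averaging over $y$, we see that one of these families, $\J$, satisfies
\[
\abs{\Sm}-2\abs{\J}\le\sum_{W\in\T}\Bigl(1-\frac{2\abs{W}}{m}\Bigr)=\frac{2\xi}{m}\abs{\T}
\le\frac{2e^3}{b}\cdot\frac{\xi(\xi-\delta+1)}{m}\,e^{-2\xi^2/(m+1)}\abs{\W}.
\]
Put $v=(\xi^2-\delta^2)/(m+1)$. Since $\delta\le\xi\le m/2$, we have
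\[
\frac{\xi(\xi-\delta+1)}{m}\le 2v+1\le e^{2v}.
\]
As $2e^3<41$, the theorem follows.
\end{proof}

\section{Large $k$ and the exchange argument}
\label{sec:upper}

Give each subset of $[n]$ weight $2^{n+1}+1$ if its size is at most $k$, and weight $1$ otherwise. Let $\A\subseteq2^{[n]}$ be a $t$-intersecting family of maximum total weight. Then $\abs{\A^{\le k}}=M(n,k,t)$. No set can be added to $\A$, so $\A$ is closed under taking supersets. The shifting operation of \cite{ekr} preserves both $t$-intersection and the sizes of the sets. We may therefore assume that $\A$ is \emph{shifted}: if $A\in\A$, $v\in A$, $u\notin A$ and $u<v$, then $(A\setminus\{v\})\cup\{u\}\in\A$.

Let $\ell\ge1$ be the largest integer such that $\A$ is invariant under all permutations of $[\ell]$. If $\ell=n$, then $\A$ is a union of full levels, all of whose sets have size at least $(n+t)/2$. In that case $\A\subseteq\K$, and $\K^{\le k}$ is optimal. From now on assume that $\ell<n$, and put
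\[
z=\ell+1,\qquad U=\{\ell+2,\dots,n\},\qquad m=\abs{U}=n-\ell-1.
\]
The next lemma collects what we need from the pushing--pulling method \cite{ak99}. Apart from the observation that $\W$ is convex, it is essentially contained in \cite[Section 2.3]{guwu}. We include its proof.

\begin{lemma}
\label{exchange}
The number $p=(\ell+t)/2$ is an integer. If $m=0$, then $\A=\K$. If $m\ge 1$, then there is a nonempty convex family $\W\subseteq2^U$, closed under complementation in $U$, such that every intersecting family $\I\subseteq\W$ satisfies
\[
(\ell+1)\left(\abs{\W^{\le k-p}}-2\abs{\I^{\le k-p}}\right)\ge(t-1)\abs{\W^{\le k-p}}.
\]
\end{lemma}

\begin{proof}
In this proof $P$ and $P'$ denote subsets of $[\ell]$. For $W\subseteq U$, define
\[
\alpha(W)=\min\{\abs{P} : P\cup W\in\A\},\qquad
\beta(W)=\min\{\abs{P} : P\cup\{z\}\cup W\in\A\},
\]
where the minimum of the empty set is $\infty$. Both functions are nonincreasing in $W$, and $\beta\le\alpha$. By invariance, $P\cup W\in\A$ if and only if $\abs{P}\ge\alpha(W)$, and similarly for $\beta$. For $1\le i\le\ell$, let $\W_i=\{W : \alpha(W)=\beta(W)=i\}$. This family is convex. For other $i$, let $\W_i$ be empty. For $W\in\W_i$, put
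\[
\E(W)=\{P\cup W : \abs{P}=i\},\qquad \E^*(W)=\{P\cup\{z\}\cup W : \abs{P}=i-1\}.
\]
Then $\E(W)\subseteq\A$, while $\E^*(W)$ is disjoint from $\A$. The sets in these two families all have the same size, and
\begin{equation}
\label{ratio}
\abs{\E^*(W)}=\frac{i}{\ell-i+1}\abs{\E(W)}.
\end{equation}
Each set in $\E^*(W)$ is the image of a set in $\E(W)$ under a transposition $(u\ z)$ with $u\in[\ell]$. We call the members of the families $\E(W)$ \emph{exceptional}.

If $B\in\A$ is not exceptional, then its image under every such transposition lies in $\A$. This follows from shiftedness when $z\in B$ and $u\notin B$. When $u\in B$ and $z\notin B$, we have $\abs{B\cap[\ell]}>\beta(B\cap U)$, since equality would make $B$ exceptional. Two facts follow. First, some $\W_i$ is nonempty, by the maximality of $\ell$. Second, every set in any $\E^*(W)$ meets every nonexceptional member of $\A$ in at least $t$ elements.

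Say that $W\in\W_i$ and $W'\in\W_j$, possibly equal, \emph{conflict} if they are disjoint and $i+j=\ell+t$. Suppose that they do not conflict. We claim that $\abs{A\cap B}\ge t+1$ for all $A\in\E(W)$ and $B\in\E(W')$. If $v\in W\cap W'$, this follows by replacing $v$ with $z$ in $A$, which gives another member of $\A$. If $W\cap W'=\varnothing$, then $t$-intersection forces $i+j-\ell\ge t$, so $\abs{A\cap B}\ge i+j-\ell\ge t+1$. By the claim, every set in $\E^*(W)$ meets every set in $\E(W')\cup\E^*(W')$ in at least $t$ elements.

Suppose that $\W_i$ is nonempty and that $j=\ell+t-i$ differs from $i$. Delete $\E(W)$ from $\A$ for all $W\in\W_j$, and add $\E^*(W)$ for all $W\in\W_i$. The result is $t$-intersecting. Writing $w_i$ for the total weight of the families $\E(W)$ with $W\in\W_i$, we obtain from \eqref{ratio} that $iw_i\le(\ell-i+1)w_j$. In particular $\W_j$ is nonempty, and in the same way $jw_j\le(\ell-j+1)w_i$. Hence
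\[
ij\le(\ell-i+1)(\ell-j+1)=(j-t+1)(i-t+1).
\]
This is impossible, since $t\ge2$ and both factors on the right are positive. Thus $p$ is an integer, and $\W=\W_p$ is the only nonempty family among the $\W_i$. If $m=0$, then $\alpha(\varnothing)=\beta(\varnothing)=(n-1+t)/2$, which says that $\A=\K$.

Let $W\in\W$. No set from $\E^*(W)$ can be added to $\A$, so some $W'\in\W$ is disjoint from $W$. Therefore $\alpha(U\setminus W)\le\alpha(W')=p$. On the other hand, there are sets $P$ and $P'$ of sizes $p$ and $p-1$ with $\abs{P\cap P'}=t-1$. Since $P\cup W\in\A$, we must have $\beta(U\setminus W)\ge p$. Hence $U\setminus W\in\W$.

Finally, let $\I\subseteq\W$ be intersecting. Delete $\E(W)$ for all $W\in\W\setminus\I$, and add $\E^*(W)$ for all $W\in\I$. The result is again $t$-intersecting, so the number of sets of size at most $k$ has not increased. By \eqref{ratio},
\[
p\abs{\I^{\le k-p}}\le(p-t+1)\left(\abs{\W^{\le k-p}}-\abs{\I^{\le k-p}}\right).
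\]
Since $2p-t+1=\ell+1$, this rearranges to the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that $\K^{\le k}$ is not optimal. Then $\ell<n$ and $m\ge1$. Take $\W$ from Lemma \ref{exchange}, and put $\delta=d+1/2\ge1$. We have
\[
k-p=\frac m2+\delta-1\ge\frac m2.
\]
In particular, $m/2-\delta$ is an integer and $\abs{\W^{\le k-p}}\ge\abs{\W}/2$.

Let $\Sm$ and $\J$ be given by Theorem \ref{convex}. Extend $\J$ to a maximal intersecting subfamily of $2^U$, and let $\I$ be the intersection of that subfamily with $\W$. Then $\I$ contains exactly one set from each complementary pair in $\W$. The family $\W^{\le k-p}\setminus\Sm$ consists of the members of $\W$ whose sizes differ from $m/2$ by at most $\delta-1$, so it is a union of complementary pairs. Therefore
\[
\abs{\W^{\le k-p}}-2\abs{\I^{\le k-p}}=\abs{\Sm}-2\abs{\I\cap\Sm}\le\abs{\Sm}-2\abs{\J}.
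\]
Lemma \ref{exchange} and Theorem \ref{convex}, together with $t\le2(t-1)$, now give
\begin{equation}
\label{key}
t\le\frac{164(\ell+1)\,e^{-2\delta^2/(m+1)}}{\min\{\delta,\sqrt m\}}.
\end{equation}

First suppose that $x\le1$. We have $e^{-2\delta^2/(m+1)}\le e^{-\delta^2/m}\le\min\{1,\sqrt m/\delta\}$, so \eqref{key} implies $t\le164n/\delta<164n/d$. Hence
\[
\Phi(x)\le2e^2x<15\cdot\frac{164\sqrt n}{t}<\frac{2500\sqrt n}{t}.
\]

Now suppose that $x>1$, so that $\delta>\sqrt m$. Put $y=\ell/(m+1)$. Since $n=\ell+m+1$, we have $2\delta^2/(m+1)\ge2x^2(1+y)$. Also,
\[
\frac{\ell+1}{\sqrt m}\le\frac{2\sqrt2\,\ell}{\sqrt{m+1}}\le2\sqrt2\,y\sqrt n
\qquad\text{and}\qquad
ye^{-2x^2y}\le\frac{1}{2ex^2}.
\]
Thus \eqref{key} implies $t\le86\sqrt n\,x^{-2}e^{-2x^2}$, and so $\Phi(x)\le2x^2e^{2x^2}\le172\sqrt n/t$. In both cases we have contradicted the hypothesis.
\end{proof}

\section{Small $k$ and comparing the families $\F_r$}
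\label{sec:lower}

Put $Q=\floor{(n-t)/2}$ and $f(r)=\abs{\F_r^{\le k}}$. For part (ii) of Theorem \ref{main}, it is enough to find $r$ with $f(r)>f(Q)$. For $1\le q\le Q$, define
\[
n_q=n-t-2q,\qquad g_q=2^{n_q}\binom{t+2q-2}{q-1},\qquad \pi_q=2^{-n_q}\binom{n_q}{n_q/2+d}.
\]
Here $n_q/2+d=k-t-q+1$ is an integer. We start from the usual comparison of consecutive families, as in \cite{abek}.

\begin{lemma}
\label{compare}
For $0\le r\le Q$, we have
\[
f(Q)-f(r)\le\sum_{q=r+1}^{Q}g_q\Bigl(\frac tq-\pi_q\Bigr).
\]
\end{lemma}

\begin{proof}
A set in $\F_q\setminus\F_{q-1}$ has exactly $t+q-2$ elements in $[t+2q-2]$ and contains both of the next two elements. A set in $\F_{q-1}\setminus\F_q$ has exactly $t+q-1$ elements in $[t+2q-2]$ and contains neither of the next two. Let $s\le2^{n_q}$ be the number of subsets of an $n_q$-element set of size at most $k-t-q$. Then
\begin{align*}
f(q)-f(q-1)&=\binom{t+2q-2}{q}s-\binom{t+2q-2}{q-1}\bigl(s+2^{n_q}\pi_q\bigr)\\
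&=g_q\Bigl(\frac{t-1}{q}\cdot\frac{s}{2^{n_q}}-\pi_q\Bigr).
\end{align*}
Summing over $q$ gives the lemma.
\end{proof}

We need two estimates for the terms of this sum. A direct calculation gives
\begin{equation}
\label{growth}
1-\frac1{2q}\le\frac{g_{q+1}}{g_q}=1-\frac1{2q}+\frac{t(t+1)}{4q(t+q)}\le1-\frac1{2q}+\frac{t^2}{2q^2}.
\end{equation}
By Stirling's formula, there is an absolute constant $c_1>0$ such that
\begin{equation}
\label{stirling}
\pi_q\ge c_1n_q^{-1/2}e^{-2d^2/n_q}\qquad\text{whenever } 0<d\le n_q/4 \text{ and } d^4\le n_q^3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We take the absolute constant $c$ small enough for each of the estimates below.

First suppose that $x\le1/10$. Since $\Phi(x)\ge x$, we have $dt\le cn$. As $d\ge1/2$, this gives $t\le n/10$, and hence $Q\ge2n/5$. Put $h=\ceil{4d^2}$ and $r=Q-2h$. Then $2h\le16d^2\le0.16n$, so $r\ge n/5$. By \eqref{growth}, for $r\le q\le Q$ we have
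\[
\frac12\le\Bigl(1-\frac3n\Bigr)^{2h}\le\frac{g_q}{g_r}\le\exp\Bigl(\frac{26ht^2}{n^2}\Bigr)\le e^{208c^2}\le2.
\]
For the $h$ values of $q$ with $r<q\le r+h$, we have $8d^2\le2h\le n_q\le4h\le32d^2$. Thus \eqref{stirling} applies and gives $\pi_q\ge c_1/(8d)$. By Lemma \ref{compare},
\[
f(Q)-f(r)\le hg_r\Bigl(\frac{20t}{n}-\frac{c_1}{16d}\Bigr),
\]
and this is negative because $dt\le cn$.

Now suppose that $x>1/10$. Then $x(1+x)\ge(1+x^2)/10$, so
\begin{equation}
\label{hyp}
t(1+x^2)e^{2x^2}\le10c\sqrt n.
\end{equation}
In particular $x^2\le\ln n$, and by choosing $c$ small we may assume that $n$ is as large as we please. Put
\[
r=\ceil{\frac{n}{20(1+x^2)}}\le\frac{n}{10(1+x^2)}.
\]
By \eqref{hyp} we have $t^2\le r$. Hence $n-t-4r\ge n-5r\ge n/2$, and so $2r\le Q$. From \eqref{growth} we obtain
\[
g_q\le e\,g_r\sqrt{r/q}\quad(r\le q\le Q),\qquad g_q\ge g_r/2\quad(r\le q\le2r).
\]
The first of these bounds gives
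\[
\sum_{q=r+1}^{Q}\frac{t g_q}{q}\le e\,t g_r\sqrt r\sum_{q>r}q^{-3/2}<6tg_r.
\]
For $r<q\le2r$, we have $n-5r\le n_q\le n$, and therefore $2d^2/n_q\le2x^2(1+10r/n)\le2x^2+2$. Since $d^2\le n\ln n$ and $n$ is large, \eqref{stirling} applies to these $q$. Using \eqref{hyp}, we get
\[
\sum_{q=r+1}^{Q}g_q\pi_q\ge\frac{rg_r}{2}\cdot\frac{c_1e^{-2x^2-2}}{\sqrt n}
\ge\frac{c_1g_r\sqrt n}{40e^2(1+x^2)e^{2x^2}}\ge\frac{c_1}{400e^2c}\,tg_r.
\]
For small $c$ this exceeds $6tg_r$, and Lemma \ref{compare} again gives $f(Q)<f(r)$.
\end{proof}

Thus, for fixed $t$ and $k$ a little below the threshold, the Katona family is beaten by a family $\F_r$ that depends on only $\Theta(n/\ln n)$ elements. It remains to solve for $k$.

\begin{proof}[Proof of Corollary \ref{threshold}]
Let $d_*=k_*(n,t)+1-(n+t)/2$, which is positive. The function $\Phi$ is an increasing bijection of $[0,\infty)$. Apply part (ii) of Theorem \ref{main} with $k=k_*(n,t)$. If $d_*>1$, then $k_*(n,t)>t$, and we also apply part (i) with $k=k_*(n,t)-1$. In either case,
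\[
\sqrt n\,\Phi^{-1}\Bigl(\frac{c\sqrt n}{t}\Bigr)<d_*\le\sqrt n\,\Phi^{-1}\Bigl(\frac{2500\sqrt n}{t}\Bigr)+1.
\]
For bounded $y$ we have $\Phi^{-1}(y)=\Theta(y)$. Since $n/t\ge1$, this proves the statement for $n<3t^2$. It also proves the first statement when $L$ is bounded, because then $d_*=O(\sqrt n)$.

For large $y$, the equation $\Phi(x)=y$ gives $2x^2+2\ln x=\ln y+O(1)$, and hence $2x^2=\ln y-\ln\ln y+O(1)$. In both of our bounds $\ln y=L/2+O(1)$, so $4x^2=L-2\ln L+O(1)$. Therefore
\[
d_*=\frac12\sqrt{n(L-2\ln L)}+O\bigl(\sqrt{n/L}\bigr). \qedhere
\]
\end{proof}

\end{document}
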